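# A short proof of the large deviation principle for the stochastic quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Röckner and Zhu proved a small-noise large deviation principle for the subcritical stochastic quasi-geostrophic equation. We give a short proof based on one deterministic statement: paths that almost satisfy the controlled equation, its energy inequality and its $L^p$ inequality converge strongly to its solution. This statement yields the existence of that solution, the compactness of level sets and both large deviation bounds. The proof uses no higher regularity, so the extra smoothness assumptions on the initial datum and the noise can be dropped. The same argument proves the two small-time theorems of Liu, Röckner and Zhu under weaker hypotheses.

## 1. Introduction

### 1.1 Setting

Fix $T,\kappa>0$, $\alpha\in(\frac12,1)$, $\beta>3$, and $p$ with
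$$0<1/p<\alpha-\tfrac12 .$$
In particular $p>2$. On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ let $\Lambda=(-\Delta)^{1/2}$, and let $H^s$ be the mean-zero Sobolev space with norm $\|x\|_s=\|\Lambda^sx\|_{L^2}$. Write $H=H^0$, $\|\cdot\|=\|\cdot\|_0$ and $\langle a,b\rangle=\int_{\mathbb T^2}ab$. We abbreviate $C([0,T];X)$ to $C_TX$ and $L^q(0,T;X)$ to $L^q_TX$.

With $R^\perp=(-R_2,R_1)$ the rotated Riesz transform, put
$$F(x)=\kappa\Lambda^{2\alpha}x+\nabla\cdot(xR^\perp x).$$
For $0<\varepsilon\le1$ we consider
$$d\theta^\varepsilon+F(\theta^\varepsilon)\,dt=\sqrt\varepsilon\,G(\theta^\varepsilon)\,dW,\qquad \theta^\varepsilon(0)=\theta_0\in H\cap L^p. \tag{1}$$
Equations are understood in integrated form in $H^{-\beta}$.

Here $W=(W^j)$ is a cylindrical Wiener process on a separable Hilbert space $U$, written in an orthonormal basis. Accordingly $G(x)v=\sum_jv_jG_j(x)$. We write $|v|$ for the norm of $U$, and $|g|=(\sum_jg_j^2)^{1/2}$ for the pointwise norm of a sequence of functions $g=(g_j)$. The symbol $\mathrm{HS}$ denotes Hilbert–Schmidt operators.

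The measurable map $G:H^\alpha\to\mathrm{HS}(U,H)$ is assumed to satisfy Hypothesis 3.5 of [LRZ]. That is, for some $\gamma<2\kappa$ and all $x,y\in H^\alpha$:

- **(H1)** $\|G(x)\|^2_{\mathrm{HS}(U,H)}\le C(1+\|x\|^2)+\gamma\|x\|_\alpha^2$ and $\|G(x)\|^2_{\mathrm{HS}(U,H^{-\beta})}\le C(1+\|x\|^2)$.
- **(H2)** For smooth $\varphi$, the map $x\mapsto G(x)^*\varphi$ is continuous with respect to the norm of $H$.
- **(H3)** $\big\||G(x)|\big\|_{L^p}\le C(1+\|x\|_{L^p})$ if $x\in L^p$.
- **(H4)** $\|G(x)-G(y)\|^2_{\mathrm{HS}(U,H^{-1/2})}\le C\|x-y\|^2_{-1/2}+\gamma\|x-y\|^2_{\alpha-1/2}$.

As in [LRZ], the process $\theta^\varepsilon$ is defined by the following result.

**Well-posedness** ([RZZ, Theorem 4.3]). *Under (H1)–(H4), equation (1) has a pathwise unique, probabilistically strong solution. Almost surely its paths lie in*
$$\mathcal X=C_TH^{-\beta}\cap L^\infty_TL^p\cap L^2_TH^\alpha .$$

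We use only this qualitative statement, and (H1) and (H2) play no further role. Since the solution is strong, we work with the augmented filtration $(\mathcal F_t)$ of $W$. By weak lower semicontinuity, a path in $\mathcal X$ satisfies its $L^p$ bound at every time.

### 1.2 The theorem

Let $\mathcal U=L^2_TU$. For $v\in\mathcal U$ the *skeleton equation* is
$$\dot x+F(x)=G(x)v,\qquad x(0)=\theta_0. \tag{2}$$

**Theorem 1.** *Assume (H1)–(H4) and $\theta_0\in H\cap L^p$. For every $v\in\mathcal U$, equation (2) has a unique solution $\theta_v\in\mathcal X$. The family $(\theta^\varepsilon)$ satisfies the large deviation principle (LDP) in $E=C_TH\cap L^2_TH^\alpha$ with the good rate function*
$$I(x)=\inf\{\tfrac12\|v\|^2_{\mathcal U}:\theta_v=x\},\qquad\inf\emptyset=\infty.$$
*That is, $I$ has compact level sets, and for open $O\subset E$ and closed $\Gamma\subset E$,*
$$\liminf_{\varepsilon\to0}\varepsilon\log P(\theta^\varepsilon\in O)\ge-\inf_OI,\qquad \limsup_{\varepsilon\to0}\varepsilon\log P(\theta^\varepsilon\in\Gamma)\le-\inf_\Gamma I .$$

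The main theorem of [LRZ], Theorem 3.9, is this LDP in the space $L^\infty_TH\cap L^2_TH^\alpha\cap C_TH^{-\beta}$. It assumes in addition that, for some $\delta>2-2\alpha$,
$$\theta_0\in H^\delta,\qquad \|G(x)\|_{L(U,H^{\delta\vee\alpha})}\le C(1+\|x\|_{\delta+\alpha}),\qquad \|G(x)-G(y)\|_{L(U,H)}\le C\|x-y\|_\alpha. \tag{3}$$

Theorem 1 contains that result. Our $E$ is a closed subspace of their state space. Their skeleton solutions lie in $\mathcal X$, so by uniqueness the rate functions agree. The Laplace principle follows by Varadhan's lemma.

### 1.3 Previous work, and what is new

The only proof of this LDP that I know is the one in [LRZ]. Recent work [WW] still quotes the result with $\theta_0\in H^\delta\cap L^p$. That proof has four parts.

1. It constructs $\theta_v$ in $L^\infty_TH^\delta\cap L^2_TH^{\delta+\alpha}$ by two nested approximation schemes, using estimates from [Re].
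2. It bounds the nonlinearity by the fractional Leibniz rule, separately for $\delta<1$ and $\delta\ge1$.
3. It proves two convergence statements, one deterministic and one stochastic. Each needs an integration by parts in time, and the second uses Skorokhod's representation.
4. It applies the criterion of Budhiraja and Dupuis [BD].

The later criterion of [MSZ] avoids Skorokhod's representation, but still requires a solution theory for (2) and two convergence statements. The general theorems of [PSZZ, TV, Th] assume local monotonicity or Lipschitz conditions in the pivot Hilbert space, which the present hypotheses do not provide in $H$.

The proof below has no approximation scheme for (2), no estimate above $H^\alpha$ and no fractional Leibniz rule. It uses neither convergence in law nor an abstract large deviation criterion. There is one convergence statement, Proposition 4, and it is deterministic. Assumption (3) is removed. Section 6 obtains the small-time theorems as a by-product.

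Apart from well-posedness of (1), we use only textbook tools. These are Itô's formula in a Hilbert space [DZ], Girsanov's theorem, Itô's representation theorem, Sobolev embedding, the $L^p$ boundedness of Riesz transforms and elementary compactness.

The individual ideas are known. The commutator in Lemma 2 is that of [DL, CET]; it is used for the deterministic critical equation in [Un]. The positivity inequality and the uniqueness argument in $H^{-1/2}$ go back to Resnick [Re], and are also used in [RZZ, LRZ]. Deducing strong convergence from an energy equality is Ball's method [Ba]; see [GHW, WW] for links between energy equalities and large deviations. The upper bound uses Föllmer's drift [Fö, Le], which also underlies [BD].

In Sections 2 and 3 we allow the drift in (1) to be $\lambda F$ with $0<\lambda\le1$. All constants are independent of $\lambda$. **For Theorem 1, read $\lambda=1$.**

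## 2. Two Itô formulas

**Lemma 2.** *Let $x$ be an adapted process with paths in $\mathcal X$ such that*
$$dx+\lambda F(x)\,dt=f\,dt+\sum_jg_j\,dW^j,\qquad x(0)=\theta_0.$$
*Suppose $f$ and $g_j$ are progressive and $H$-valued, with $f,|g|\in L^2_TL^p$ almost surely. Then almost surely $x\in C_TH$, and for all $t$,*
$$\|x(t)\|^2+2\lambda\kappa\int_0^t\|x\|_\alpha^2=\|\theta_0\|^2+2\int_0^t\langle f,x\rangle+N_2(t), \tag{4}$$
$$\|x(t)\|^p_{L^p}\le\|\theta_0\|^p_{L^p}+p\int_0^t\langle f,|x|^{p-2}x\rangle+N_p(t), \tag{5}$$
*where*
$$N_q(t)=q\sum_j\int_0^t\langle|x|^{q-2}x,g_j\rangle\,dW^j+\frac{q(q-1)}2\int_0^t\langle|x|^{q-2},|g|^2\rangle .$$

*Proof.* Let $m_k(z)=k^2m(kz)$ be a standard mollifier. Write $h^k=m_k*h$ and $u=R^\perp x$. Since $\nabla\cdot u=0$,
$$c_k:=\nabla\cdot(ux)^k-u\cdot\nabla x^k=\int\nabla m_k(z)\cdot\big(u(\cdot-z)-u\big)\big(x(\cdot-z)-x\big)\,dz .$$
By Plancherel, each of the two differences has $L^2$ norm at most $C|z|^\alpha\|x\|_\alpha$. Also $\|x^k\|_{L^\infty}\le Ck^{2/p}\|x\|_{L^p}$. Hence, by the choice of $p$,
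$$\int_0^T\|c_k\|_{L^1}\|x^k\|_{L^\infty}\le Ck^{1-2\alpha+2/p}\int_0^T\|x\|_\alpha^2\|x\|_{L^p}\longrightarrow0 . \tag{6}$$

Let $\Phi\in C^2(\mathbb R)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. The process $x^k$ is an Itô process in the Hilbert space $H^2\subset C(\mathbb T^2)$, so Itô's formula applies to $\int_{\mathbb T^2}\Phi(x^k)$. The transport term $\int_{\mathbb T^2}u\cdot\nabla\Phi(x^k)$ vanishes, and we get
$$\begin{aligned}
&\int_{\mathbb T^2}\Phi(x^k(t))+\lambda\int_0^t\langle\kappa\Lambda^{2\alpha}x^k+c_k,\Phi'(x^k)\rangle\\
&\quad=\int_{\mathbb T^2}\Phi(\theta_0^k)+\int_0^t\Big(\langle f^k,\Phi'(x^k)\rangle+\tfrac12\langle|g^k|^2,\Phi''(x^k)\rangle\Big)+\sum_j\int_0^t\langle g_j^k,\Phi'(x^k)\rangle\,dW^j .
\end{aligned}\tag{7}$$

Let $k\to\infty$. Since $|\Phi'(r)|\le C|r|$, the term containing $c_k$ tends to zero by (6). Mollification is a contraction of $L^2$ converging strongly to the identity. So by dominated convergence, the right side tends to the same expression without the index $k$. For the stochastic integral, the integrands converge almost surely in $\mathcal U$. The integrals therefore converge uniformly in $t$, almost surely along a subsequence.

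The choice $\Phi(r)=r^2$ gives (4). Thus $\|x(t)\|$ is continuous. Since $x$ is weakly continuous in $H$, it follows that $x\in C_TH$.

For (5), recall that $e^{-t\Lambda^{2\alpha}}$ is convolution with a probability measure, a periodized stable law. Jensen's inequality gives $\int\Phi(e^{-t\Lambda^{2\alpha}}h)\le\int\Phi(h)$ for smooth $h$. Differentiating at $t=0$ gives $\langle\Lambda^{2\alpha}h,\Phi'(h)\rangle\ge0$. We may therefore drop this term from (7) before letting $k\to\infty$.

Now take $\Phi''(r)=p(p-1)(|r|\wedge K)^{p-2}$ and let $K\to\infty$. The integrands on the right are dominated by multiples of
$$|x|^{p-1}|f|,\quad |x|^{p-2}|g|^2\in L^1_TL^1,\qquad |x|^{p-1}|g|\in L^2_TL^1,$$
where the integrability follows from Hölder's inequality. So the right side converges as before, and the left side converges monotonically. This gives (5). ∎

## 3. Approximate solutions

Let $\mathcal A_\varepsilon$ be the deterministic set of pairs $(x,v)\in(\mathcal X\cap C_TH)\times\mathcal U$ such that, with $f=G(x)v$, for all $t\le T$,
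$$\Big\|x(t)-\theta_0+\int_0^t(\lambda F(x)-f)\Big\|_{-\beta}\le\varepsilon^{1/4}, \tag{A1}$$
$$\|x(t)\|^2+2\lambda\kappa\int_0^t\|x\|_\alpha^2\le\|\theta_0\|^2+2\int_0^t\langle f,x\rangle+\varepsilon^{1/4}, \tag{A2}$$
$$\|x(t)\|^p_{L^p}\le\|\theta_0\|^p_{L^p}+p\int_0^t\langle f,|x|^{p-2}x\rangle+\varepsilon^{1/4}. \tag{A3}$$

By (H3), $\|f\|_{L^p}\le C|v|(1+\|x\|_{L^p})$. So the integrand in (A3) is at most $C|v|(1+\|x\|_{L^p}^p)$. By Gronwall's lemma, if (A3) holds on $[0,\tau]$ and $\int_0^\tau|v|^2\le M^2$, then
$$\sup_{t\le\tau}\|x(t)\|_{L^p}\le C_M . \tag{8}$$

A *tilt* is a pair $(Q,v)$, where $v$ is a predictable process with paths in $\mathcal U$ and $Q$ is a probability measure with
$$\frac{dQ}{dP}=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^Tv\cdot dW-\frac1{2\varepsilon}\|v\|_{\mathcal U}^2\Big).$$
Every deterministic $v\in\mathcal U$ defines a tilt. By Girsanov's theorem, $\widetilde W=W-\varepsilon^{-1/2}\int_0^\cdot v$ is a cylindrical Wiener process under $Q$. In terms of it,
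$$\varepsilon\log\frac{dQ}{dP}=\frac12\|v\|^2_{\mathcal U}+\sqrt\varepsilon\int_0^Tv\cdot d\widetilde W . \tag{9}$$

**Lemma 3.** *Let $\varepsilon\to0$, possibly along a sequence. Let $(Q_\varepsilon,v_\varepsilon)$ be tilts with $\sup_\varepsilon\mathbb E_{Q_\varepsilon}\|v_\varepsilon\|^2_{\mathcal U}<\infty$. Then $Q_\varepsilon(\Omega_\varepsilon)\to1$, where*
$$\Omega_\varepsilon=\Big\{(\theta^\varepsilon,v_\varepsilon)\in\mathcal A_\varepsilon\ \text{ and }\ \Big|\varepsilon\log\frac{dQ_\varepsilon}{dP}-\frac12\|v_\varepsilon\|^2_{\mathcal U}\Big|\le\varepsilon^{1/4}\Big\}.$$

*Proof.* Drop the index $\varepsilon$ from $Q$, $v$ and $\theta$. By (9) and Itô's isometry, the second condition fails with $Q$-probability at most $C\varepsilon^{1/2}$.

Under $Q$, Lemma 2 applies to $\theta$ with the Wiener process $\widetilde W$, with $f=G(\theta)v$ and with $g=\sqrt\varepsilon\,G(\theta)$. Put
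$$N(t)=\Big\|\int_0^tg\,d\widetilde W\Big\|+|N_2(t)|+|N_p(t)| .$$
Then (A1)–(A3) hold at every time $t$ for which $N(t)\le\varepsilon^{1/4}$.

Fix $M>0$. Let $\tau$ be the first time at which $N(t)=\varepsilon^{1/4}$ or $\int_0^t|v|^2=M^2$, with $\tau=T$ if there is none. On $[0,\tau]$, (8) and (H3) give $\|\theta\|_{L^p}\le C_M$ and $\||g|\|_{L^p}\le C_M\sqrt\varepsilon$. For $q\in\{2,p\}$, Hölder's inequality then gives
$$\sum_j\langle|\theta|^{q-2}\theta,g_j\rangle^2\le\langle|\theta|^{q-1},|g|\rangle^2\le C_M\varepsilon,\qquad\langle|\theta|^{q-2},|g|^2\rangle\le C_M\varepsilon .$$
So $\mathbb E_QN(\tau)^2\le C_M\varepsilon$ by Itô's isometry.

If $\|v\|_{\mathcal U}<M$ and $(\theta,v)\notin\mathcal A_\varepsilon$, then $N(\tau)=\varepsilon^{1/4}$. By Chebyshev's inequality,
$$Q\big((\theta,v)\notin\mathcal A_\varepsilon\big)\le CM^{-2}+C_M\varepsilon^{1/2}.$$
Let $\varepsilon\to0$ and then $M\to\infty$. ∎

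## 4. Approximate solutions converge

We use two elementary facts.

- **(W1)** If $a_n\rightharpoonup a$ and $b_n\to b$ in $L^2_TX$, with $X$ a Hilbert space, then $\int_0^t(a_n,b_n)_X\to\int_0^t(a,b)_X$ uniformly in $t$. Indeed, weak convergence is uniform on the compact set $\{1_{[0,t]}b:t\le T\}$.
- **(W2)** If $a_n$ is bounded in $C_TH$ and tends to $0$ in $C_TH^{-\beta}$, and $b\in C_TH$, then $\langle a_n(t),b(t)\rangle\to0$ uniformly in $t$. Indeed, $b$ is the limit in $C_TH$ of its Fourier partial sums.

**Proposition 4.** *Let $\lambda=1$. Suppose $\varepsilon_n\to0$, $(x_n,v_n)\in\mathcal A_{\varepsilon_n}$ and $v_n\rightharpoonup v$ in $\mathcal U$. Then (2) has exactly one solution $\theta_v\in\mathcal X$, and $x_n\to\theta_v$ in $E$.*

*Proof.* **Step 1: compactness.** By (8), $x_n$ is bounded in $L^\infty_TL^p$. Hence $f_n=G(x_n)v_n$ is bounded in $L^2_TH$. Since $\|\nabla\varphi\|_{L^\infty}\le C\|\varphi\|_\beta$, we have
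$$\|F(a)-F(b)\|_{-\beta}\le C(1+\|a\|+\|b\|)\|a-b\| . \tag{10}$$
So (A1) gives
$$\|x_n(t)-x_n(t')\|_{-\beta}\le C|t-t'|^{1/2}+2\varepsilon_n^{1/4}.$$
As each $x_n$ is continuous, the sequence is equicontinuous in $H^{-\beta}$. The embedding $H\subset H^{-\beta}$ is compact. By Arzelà–Ascoli, a subsequence converges in $C_TH^{-\beta}$ to some $x$.

**Step 2: the limit solves (2).** By (A2), $x_n$ is bounded in $L^2_TH^\alpha$. Hence $x\in\mathcal X$ and $x_n\rightharpoonup x$ in $L^2_TH^\alpha$. By interpolation, $x_n\to x$ in $L^2_TH^s$ for every $s<\alpha$.

Put $f=G(x)v$ and write
$$f_n-f=(G(x_n)-G(x))v_n+G(x)(v_n-v).$$
The first term tends to $0$ in $L^1_TH^{-1/2}$ by (H4). The second tends weakly to $0$ in $L^2_TH$ by (H3). As $f_n$ is bounded in $L^2_TH$, we get $f_n\rightharpoonup f$ in that space. Using (10), we pass to the limit in (A1) and find that $x$ solves (2).

**Step 3: the convergence is strong.** Let
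$$\mathcal E_t(x)=\|x(t)\|^2+2\kappa\int_0^t\|x\|_\alpha^2 .$$
By Lemma 2 with $g=0$, we have $x\in C_TH$ and $\mathcal E_t(x)=\|\theta_0\|^2+2\int_0^t\langle f,x\rangle$. Expanding the square and using (A2),
$$\begin{aligned}
\mathcal E_t(x_n-x)\le{}&\varepsilon_n^{1/4}+2\int_0^t\big(\langle f_n,x_n\rangle-\langle f,x\rangle\big)\\
&-2\langle x_n(t)-x(t),x(t)\rangle-4\kappa\int_0^t\langle\Lambda^\alpha(x_n-x),\Lambda^\alpha x\rangle .
\end{aligned}$$
By (W1) and (W2), the right side tends to $0$ uniformly in $t$. So $x_n\to x$ in $E$ along the subsequence.

**Step 4: uniqueness.** Let $x,y\in\mathcal X$ solve (2). Put $w=x-y$ and $\psi=\Lambda^{-1}w$. Since $2/p<\alpha$, the Hölder and Sobolev inequalities give $\|xR^\perp x\|_{L^2}\le C\|x\|_{L^p}\|x\|_\alpha$, and likewise for $y$. Thus $\dot w\in L^2_TH^{-1}$, and we may test it against $\psi\in L^2_TH^1$.

We have $xR^\perp x-yR^\perp y=xR^\perp w+wR^\perp y$. Moreover $R^\perp w\cdot\nabla\psi=0$ pointwise, because $R^\perp w$ is $\nabla\psi$ rotated by a right angle. Therefore
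$$\frac12\frac d{dt}\|w\|^2_{-1/2}+\kappa\|w\|^2_{\alpha-1/2}=\int_{\mathbb T^2}w\,R^\perp y\cdot\nabla\psi+\langle(G(x)-G(y))v,\psi\rangle .$$
Use $\|R^\perp y\|_{L^p}\le C\|y\|_{L^p}$, the embedding $H^{1/p}\subset L^{2p/(p-1)}$, and (H4). They bound the right side by
$$C\|y\|_{L^p}\|w\|^2_{1/p}+C|v|\,\|w\|_{\alpha-1/2}\|w\|_{-1/2}.$$
Since $1/p<\alpha-\frac12$ and $y\in L^\infty_TL^p$, interpolation and Young's inequality bound this by
$$\kappa\|w\|^2_{\alpha-1/2}+C_y(1+|v|^2)\|w\|^2_{-1/2}.$$
Gronwall's lemma gives $w=0$.

Steps 1–3 apply to every subsequence, so the whole sequence converges to the unique solution. ∎

## 5. Proof of Theorem 1

**Existence of $\theta_v$.** Fix $v\in\mathcal U$ and apply Lemma 3 with $v_\varepsilon=v$. For all small $\varepsilon$ the event $\Omega_\varepsilon$ is nonempty, so there is a path $x_\varepsilon$ with $(x_\varepsilon,v)\in\mathcal A_\varepsilon$. By Proposition 4, $\theta_v$ exists, is unique, and is the limit of $x_\varepsilon$ in $E$.

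**Compact level sets.** Let $v_n\rightharpoonup v$. By the previous paragraph we can choose $\varepsilon_n<1/n$ and $(x_n,v_n)\in\mathcal A_{\varepsilon_n}$ with $\|x_n-\theta_{v_n}\|_E<1/n$. Proposition 4 gives $x_n\to\theta_v$, and hence $\theta_{v_n}\to\theta_v$.

Closed balls of $\mathcal U$ are weakly sequentially compact, so $K_b=\{\theta_v:\frac12\|v\|_{\mathcal U}^2\le b\}$ is compact. Hence $\{I\le a\}=\bigcap_{b>a}K_b$ is compact.

**Lower bound.** Let $O$ be open and $\theta_v\in O$. By Proposition 4, for all small $\varepsilon$, every $x$ with $(x,v)\in\mathcal A_\varepsilon$ lies in $O$. Taking $v_\varepsilon=v$ in Lemma 3, we get
$$P(\theta^\varepsilon\in O)\ge P(\Omega_\varepsilon)\ge\exp\Big(-\frac{\frac12\|v\|^2_{\mathcal U}+\varepsilon^{1/4}}\varepsilon\Big)Q_\varepsilon(\Omega_\varepsilon),\qquad Q_\varepsilon(\Omega_\varepsilon)\to1 .$$
Thus $\liminf\varepsilon\log P(\theta^\varepsilon\in O)\ge-\frac12\|v\|^2_{\mathcal U}$. Now optimize over $v$.

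**Upper bound.** Let $\Gamma$ be closed and put $B_\varepsilon=\{\theta^\varepsilon\in\Gamma\}\in\mathcal F_T$. Suppose that $a<\infty$ and that $P(B_\varepsilon)\ge e^{-a/\varepsilon}$ along a sequence $\varepsilon\to0$. It suffices to show that $\inf_\Gamma I\le a$.

Define
$$Q_\varepsilon=\tfrac12P+\tfrac12P(\,\cdot\mid B_\varepsilon).$$
Then $Q_\varepsilon(B_\varepsilon)\ge\frac12$, and the density $D=dQ_\varepsilon/dP$ satisfies $\frac12\le D\le e^{a/\varepsilon}$. By Itô's representation theorem,
$$D_t:=\mathbb E[D\mid\mathcal F_t]=1+\int_0^th\cdot dW$$
for a predictable $h$ with $\mathbb E\|h\|^2_{\mathcal U}<\infty$. (The theorem extends from finitely to countably many Brownian motions by approximation in $L^2$.)

Put $v_\varepsilon(t)=\sqrt\varepsilon\,h(t)/D_t$. Then $dD_t=\varepsilon^{-1/2}D_t\,v_\varepsilon\cdot dW$, so $(Q_\varepsilon,v_\varepsilon)$ is a tilt. The bounds on $D$ show that $\mathbb E_{Q_\varepsilon}\|v_\varepsilon\|^2_{\mathcal U}<\infty$. The stochastic integral in (9) therefore has mean zero under $Q_\varepsilon$, and
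$$\tfrac12\mathbb E_{Q_\varepsilon}\|v_\varepsilon\|^2_{\mathcal U}=\varepsilon\,\mathbb E_{Q_\varepsilon}\log D\le a .$$

By Lemma 3, $B_\varepsilon\cap\Omega_\varepsilon$ is nonempty for small $\varepsilon$ in the sequence. Choosing one point in each of these events gives $\varepsilon_n\to0$ and deterministic pairs with
$$(x_n,v_n)\in\mathcal A_{\varepsilon_n},\qquad x_n\in\Gamma,\qquad\tfrac12\|v_n\|^2_{\mathcal U}\le a+\varepsilon_n^{1/4}.$$
Along a subsequence, $v_n\rightharpoonup v$ with $\frac12\|v\|^2_{\mathcal U}\le a$. By Proposition 4, $\theta_v=\lim x_n\in\Gamma$. Hence $\inf_\Gamma I\le a$. ∎

## 6. A by-product: small time

Let $\theta$ be the solution of (1) with $\varepsilon=1$.

**Theorem 5.** *Assume (H1)–(H4) and $\theta_0\in H\cap L^p$. Let $\sigma\in\{0,-\frac12\}$, and suppose that $G$ extends to a Lipschitz map $H^\sigma\to\mathrm{HS}(U,H^\sigma)$. Then $(\theta(\varepsilon t))_{t\le T}$ satisfies the LDP in $C_TH^\sigma$ with the good rate function*
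$$J(y)=\inf\Big\{\tfrac12\|v\|^2_{\mathcal U}:\ y=\theta_0+\int_0^\cdot G(y)v\Big\}.$$

The cases $\sigma=0$ and $\sigma=-\frac12$ contain Theorems 4.1 and 4.2 of [LRZ], without their smoothness condition S.1 on $G$. For $\sigma=0$ their assumption $\theta_0\in H^\delta$ is also removed. They note after their Theorem 4.1 that their method does not reach this case.

*Proof.* By Brownian scaling, $\theta(\varepsilon\,\cdot)$ solves (1) with drift $\varepsilon F$. Sections 2 and 3 therefore apply with $\lambda=\varepsilon$. By Picard iteration, the equation $\dot y=G(y)v$, $y(0)=\theta_0$, has a unique solution $y\in C_TH^\sigma$.

Section 5 used only Lemma 3 and Proposition 4. So it suffices to show that $x_n\to y$ in $C_TH^\sigma$ whenever $\varepsilon_n\to0$, $(x_n,v_n)\in\mathcal A_{\varepsilon_n}$ and $v_n\rightharpoonup v$. As before, we may pass to subsequences.

Step 1 of Proposition 4 is unchanged. Thus $x_n$ is bounded in $C_TH$, $f_n=G(x_n)v_n$ is bounded in $L^2_TH$, and $x_n\to x$ in $C_TH^{-\beta}$. Put $z_n=\theta_0+\int_0^\cdot f_n$. By (A1) and (10), $x_n-z_n\to0$ in $C_TH^{-\beta}$.

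*Case $\sigma=-\frac12$.* By interpolation, $x_n\to x$ in $C_TH^{-1/2}$. The Lipschitz condition then gives $f_n\rightharpoonup G(x)v$ in $L^2_TH^{-1/2}$. Hence $x=\theta_0+\int_0^\cdot G(x)v$, and so $x=y$.

*Case $\sigma=0$.* Let $f=G(y)v$ and $w_n=x_n-y$. Below, $o(1)$ is uniform in $t$. By (W2), $\langle x_n(t)-z_n(t),y(t)\rangle=o(1)$. By dominated convergence, $\int_0^T|\langle f,x_n-z_n\rangle|\to0$. The product rule for $\langle z_n,y\rangle$ therefore gives
$$\langle x_n(t),y(t)\rangle=\|\theta_0\|^2+\int_0^t\big(\langle f_n,y\rangle+\langle f,x_n\rangle\big)+o(1).$$
Combine this with (A2) and with $\|y(t)\|^2=\|\theta_0\|^2+2\int_0^t\langle f,y\rangle$. We obtain
$$\begin{aligned}
\|w_n(t)\|^2&\le2\int_0^t\langle f_n-f,w_n\rangle+o(1)\\
&\le C\int_0^t|v_n|\,\|w_n\|^2+2\int_0^t\big(v_n-v,\,G(y)^*w_n\big)_U+o(1).
\end{aligned}$$
For each $t$, the sequence $w_n(t)$ converges weakly in $H$, and the operator $G(y(t))^*$ is compact. By dominated convergence, $G(y)^*w_n$ converges strongly in $\mathcal U$. So the last integral is $o(1)$ by (W1). Gronwall's lemma gives $w_n\to0$ in $C_TH$. ∎
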